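# Principal support vector machines without the linearity condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear principal support vector machine (PSVM) of Li, Artemiou and Li (2011) is unbiased for the central subspace when the predictor satisfies the linearity condition. We determine what happens without that condition. For a given subspace, we bound the bias with the best possible constant and show that exact unbiasedness for all responses is equivalent to linearity. For a typical $d$-dimensional subspace of $\mathbb R^p$, much less is needed. Assuming only a finite variance, we give a necessary and sufficient condition on the predictor for the bias to vanish, for every link, as $p\to\infty$. Under a fourth-moment condition the mean squared bias is $O(d/p)$, and this order is attained for every $d\le p/2$. These two results require neither a density nor a smooth link. They cover discrete predictors, for which linearity does not hold even approximately.

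## 1. Introduction

A response often depends on many predictors only through a few linear combinations. Sufficient dimension reduction expresses this as
$$
Y\perp\!\!\!\perp X\mid \eta^\top X, \tag{1}
$$
where $X\in\mathbb R^p$ and $\eta$ is a $p\times d$ matrix. The smallest span of such an $\eta$ is the central subspace.

Li, Artemiou and Li (2011) estimate this subspace from hyperplanes that separate slices of the data. For disjoint sets $A_1,A_2$, put $\tilde Y=I(Y\in A_2)-I(Y\in A_1)$, and let $(\psi^*,t^*)$ minimize
$$
L(\psi,t)=\psi^\top\Sigma\psi+\lambda E\{1-\tilde Y[\psi^\top(X-EX)-t]\}^+, \tag{2}
$$
where $\Sigma=\operatorname{var}(X)$ and $\lambda>0$. Their Theorem 1 states that $\psi^*$ lies in the central subspace if $E(X\mid\eta^\top X)$ is linear in $\eta^\top X$.

This linearity condition is familiar from Li and Duan (1989). Requiring it for every $\eta$ forces $X$ to be elliptical [Eaton (1986)]. Later versions of the linear PSVM retain it; see, for example, Shin et al. (2017) and Artemiou, Dong and Shin (2021). Methods that avoid it use different estimators, which involve smoothing or modeling conditional means [Xia (2007), Li and Dong (2009), Ma and Zhu (2012)].

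The usual defense of the condition is that it holds approximately for most $\eta$ when $p$ is large [Hall and Li (1993), Leeb (2013)]. The strongest published form of this statement that we know is due to Steinberger and Leeb (2018). It requires a Lebesgue density, and its bounds tend to zero for $d=o(\log p)$. For independent coordinates it uses twelve moments and gives bounds no better than $p^{-1/6}$.

In this paper we study the bias of the unmodified PSVM directly, and obtain three kinds of results.

First, for every $X$ and $\eta$ we prove a sharp bias inequality that contains the theorem of Li, Artemiou and Li, and we prove the converse of that theorem.

Second, for typical $\eta$ we characterize the predictors for which PSVM is asymptotically unbiased. This is our main result. It assumes only a finite variance, and it allows any $d\le p/2$.

Third, we show that $d/p$ is the exact worst-case order of the mean squared bias under a fourth-moment condition. The right range is therefore $d=o(p)$. The second and third results cannot be obtained through approximate linearity, because they include cases where it fails.

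Some of our tools and special cases have precedents. Duan and Li (1991) bounded the bias of least squares by a measure of nonlinearity of the design. For $d=1$ and independent coordinates, Ai et al. (2014) and Goldstein and Wei (2019) bounded the bias of linear estimators for sign or smooth links. Computing averages over $\eta$ from two independent copies of $X$ is a device used by Diaconis and Freedman (1984) and Hall and Li (1993). Separating low and high spherical harmonics is standard in the study of inner-product kernels [Ghorbani et al. (2021)].

Section 2 explains the idea through examples. Section 3 treats a given subspace, and Section 4 a typical one. Section 5 concerns the sample estimator, and Section 6 the scope of the results. The Appendix contains all proofs.

## 2. Unbiasedness without linearity: The basic idea

Assume that $\Sigma$ is finite and nonsingular. Criterion (2) is affine equivariant, so we work throughout in the standardized scale
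$$
EX=0,\qquad \Sigma=I_p,\qquad \eta^\top\eta=I_d .
$$
Write $U=\eta^\top X$, $P=\eta\eta^\top$ and $Q=I_p-P$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector, matrix or tensor. The letters $C,c_0,p_0$ denote positive absolute constants, which may change from line to line.

Under (1), the response enters (2) only through the *link*
$$
\pi_\pm(u)=\Pr(\tilde Y=\pm1\mid U=u).
$$
Any measurable pair with $\pi_\pm\ge0$ and $\pi_++\pi_-\le1$ is allowed. The vector $\psi^*$ exists and is unique (Lemma 1). We call its distance $|Q\psi^*|$ from $\operatorname{span}(\eta)$ the *bias*.

We shall see that the bias is governed by vectors $Q\,E[Xg(U)]$ with $g$ bounded. Linearity makes all of them vanish at once, but PSVM needs only a few of them to be small. For example, let $X$ have independent binary coordinates. For almost every $\eta$ the vector $U$ determines $X$, so $E(X\mid U)=X$, which is as far from linear as possible. Nevertheless, for each fixed $g$, the vector $Q\,E[Xg(U)]$ is small for most $\eta$ when $d/p$ is small.

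Large $p$ alone is not enough, and there are two obstructions. The first is angular. Let $X$ be uniform on the $2p$ points $\pm\sqrt p\,e_j$, and let $d=1$. Most projections of $X$ are nearly normal. However,
$$
E[X\operatorname{sign}(\eta^\top X)]=p^{-1/2}(\operatorname{sign}\eta_j)_{j\le p},
$$
and the cosine between this vector and a random $\eta$ tends to $\sqrt{2/\pi}$.

The second obstruction is radial. The length $|U|$ reveals $|X|$ with a relative error of about $d^{-1/2}$. If the mean or the shape of $X$ changes with $|X|$ on that scale, a link can detect the change, and directions outside $\operatorname{span}(\eta)$ enter $\psi^*$. Theorem 3 shows that there are no other obstructions.

## 3. Bias of PSVM for a given subspace

Define
$$
\gamma(\eta)=\sup\{|Q\,E[Xg(U)]|:\ |g|\le1,\ Eg(U)=0\}.
$$
This number is zero exactly when $E(QX\mid U)=0$, which is the linearity condition.

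**Theorem 1.** *Fix the distribution of $X$, the matrix $\eta$ and the cost $\lambda$.*

(a) *For every $0<\mu\le\lambda$,*
$$
\frac\mu2\{\gamma(\eta)-\mu\}\ \le\ \sup_{\pi}|Q\psi^*|\ \le\ \frac\lambda2\,\gamma(\eta).
$$

(b) *If $E(X\mid U)$ is not linear, then $\psi^*\notin\operatorname{span}(\eta)$ for some link with $\pi_++\pi_-=1$.*

The case $\gamma(\eta)=0$ is Theorem 1 of Li, Artemiou and Li (2011). Taking $\mu=\lambda\to0$ shows that the constant $1/2$ cannot be lowered for any design with $\gamma(\eta)>0$. By (b), linearity is necessary for exact unbiasedness even if the two slices form a partition.

For independent coordinates, $\gamma(\eta)$ is controlled by the largest leverage $\ell=\max_jP_{jj}$. Suppose that $X_j$ has a density $f_j$ that is absolutely continuous on $\mathbb R$ and positive exactly on an interval. Its score and Stein kernel are
$$
s_j=-f_j'/f_j,\qquad \tau_j(x)=\frac1{f_j(x)}\int_x^\infty yf_j(y)\,dy .
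$$

**Theorem 2.** *Suppose that $X_1,\dots,X_p$ are independent with such densities, $Es_j^2(X_j)\le J$ and $\operatorname{var}\tau_j(X_j)\le\sigma^2$. Then, for every $\eta$ with $\ell<1$ and every link,*
$$
|Q\psi^*|^2\le\frac{\lambda^2J\sigma^2}{2}\,\frac{\ell}{1-\ell}.
$$

The bound is zero for normal predictors. It is of order $d/p$ when the leverages are comparable, since they sum to $d$. The assumptions hold, for instance, for Laplace and logistic coordinates, and for $t$ coordinates with more than four degrees of freedom. The integration by parts in the proof is related to the projection inequalities of Johnson and Barron (2004).

## 4. Bias of PSVM for a typical subspace

### 4.1. A necessary and sufficient condition

As in Hall and Li (1993), let $\eta$ be uniformly distributed on the $p\times d$ matrices with orthonormal columns, independently of $X$. Define
$$
\mathcal B=\sup_\pi E_\eta|Q\psi^*|^2 .
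$$
The link may depend on $p$, $d$ and the distribution of $X$, but it is held fixed as $\eta$ varies. This is the model $Y=f(\eta^\top X,\varepsilon)$ with an arbitrary measurable $f$. For a sequence of designs with $p\to\infty$, we call PSVM *asymptotically unbiased* if $\mathcal B\to0$.

Write $X=R\omega$, where $R=|X|$ and $|\omega|=1$. Let $\tilde R\tilde\omega$ be an independent copy of $X$, and put $\rho=\omega^\top\tilde\omega$. Expressions with a factor $R$ are read as zero when $R=0$. Let $\mathcal C_d$ be the class of functions $c:(0,\infty)\to[-1,1]$ such that
$$
|c(r)-c(r')|\le\sqrt d\,|\log(r/r')| .
$$
The following quantities are indexed by their degree in $\omega$:
$$
\begin{aligned}
\Delta_1&=\sup_{c\in\mathcal C_d}|E[Xc(R)]|^2,\\
\Delta_2&=\sup_{c\in\mathcal C_d}|E[R(\omega\omega^\top-I_p/p)\,c(R)]|^2,\\
\Delta_4&=E(R\tilde R\rho^4).
\end{aligned}
$$
The first two measure the radial obstruction, and the last measures the angular one. None of them involves the response.

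**Theorem 3.** *Fix $\lambda>0$. For each $p$, let $X$ be any standardized random vector in $\mathbb R^p$, and let $1\le d\le p/2$. As $p\to\infty$, PSVM is asymptotically unbiased if and only if*
$$
\Delta_1+\Delta_2+\Delta_4\to0 .
$$

For elliptical predictors, $\Delta_1=\Delta_2=0$ and $\Delta_4\le3/p$. When the radius is concentrated, the condition reduces to a single moment.

**Corollary 1.** *If, in addition, $d\,E(R/\sqrt p-1)^2\to0$, then PSVM is asymptotically unbiased if and only if $E(R\tilde R\rho^4)\to0$.*

For bounded $d$, the additional assumption is equivalent to $|X|^2/p\to1$ in probability. The $2p$-point design of Section 2 satisfies it, but has $\Delta_4=1$.

### 4.2. The exact order of the bias

Let $\Lambda$ be the smallest constant such that
$$
\operatorname{var}(X^\top MX)\le\Lambda|M|^2\quad\text{for all symmetric matrices }M. \tag{3}
$$
This is the second-order correlation condition of Bobkov, Chistyakov and Götze (2020). For independent coordinates, discrete or not, direct expansion gives $\Lambda\le\max(2,\max_jEX_j^4-1)$. Every standardized log-concave vector has $\Lambda\le8$ [Letwin (2026), Theorem 1.2].

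Let $\bar U$ have the distribution of $\eta^\top X$ when both $\eta$ and $X$ are random. It is a standardized spherical vector in $\mathbb R^d$. Let $\bar a\in\mathbb R^d$ be the PSVM normal vector for the predictor $\bar U$ and the link $\pi$.

**Theorem 4.** (a) *For all $1\le d<p$, all $\lambda>0$ and every link,*
$$
E_\eta|Q\psi^*|^2\le E_\eta|\psi^*-\eta\bar a|^2\le C(\lambda+\lambda^2)(1+\Lambda)\,\frac dp .
$$

(b) *Let the coordinates of $X$ be independent standardized Bernoulli$(1/5)$ variables, so that $\Lambda\le9/4$. For $p\ge p_0$ and all $1\le d\le p/2$,*
$$
\mathcal B\ge c_0\min(\lambda,1)^2\,\frac dp .
$$

Thus neither the rate $d/p$ nor the range $d=o(p)$ can be improved. Part (a) also locates $\psi^*$ within $\operatorname{span}(\eta)$: it is close to a vector that depends on the design only through the distribution of $|X|$.

## 5. Asymptotic analysis of the sample PSVM

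Given $\eta$, take $n$ independent copies of $(X,Y)$. Let $\hat\psi$ be the normal vector obtained by minimizing (2) under the empirical distribution.

**Theorem 5.** *Suppose that $\lambda$ is fixed, $\Lambda$ is bounded and $p/n\to0$. For uniformly distributed $\eta$ and any sequence of links,*
$$
|Q\hat\psi|^2\le|\hat\psi-\eta\bar a|^2=O_P\Big(\frac dp+\frac pn\Big).
$$

When $p^2\ge nd$, the contribution of the bias is no larger than the usual sampling term $p/n$.

The bound passes to the principal components. Let $\hat M=\sum_r\hat\psi_r\hat\psi_r^\top$, where the sum is over a fixed number of pairs of slices. Let $\hat P$ project onto its $d$ leading eigenvectors, and suppose that its $d$th eigenvalue $\hat\nu$ is positive. Since $\hat M\succeq\hat\nu\hat P$,
$$
|\hat P-P|^2=2\operatorname{tr}(Q\hat P)\le\frac2{\hat\nu}\sum_r|Q\hat\psi_r|^2 .
$$
Hence the estimated subspace has the rate in Theorem 5 whenever $\hat\nu$ stays away from zero.

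## 6. Further discussion

The restriction in Section 4 that the link not depend on $\eta$ cannot be dropped. Let the coordinates of $X$ be independent symmetric signs, and let $v\perp\operatorname{span}(\eta)$ be a unit vector. For almost every $\eta$, the variable $\operatorname{sign}(v^\top X)$ is a function of $U$. Therefore $\gamma(\eta)\ge E|v^\top X|\ge3^{-1/2}$, and Theorem 1 provides a link, tailored to $\eta$, whose bias does not vanish. Theorem 2 gives conditions under which no such link exists.

Like the theorem they extend, our results say that the normal vectors lie in or near the target subspace. They do not say that the normal vectors span it.

## Appendix: Proofs

### A.1. The objective function

In Lemma 1 we do not assume (1), and $\pi_\pm=\Pr(\tilde Y=\pm1\mid X)$. A *multiplier* at $(\psi,t)$ is a function
$$
h=\pi_+\alpha_+-\pi_-\alpha_- ,
$$
where $\alpha_\pm(x)\in[0,1]$ is measurable, equals $1$ if $\pm(\psi^\top x-t)<1$, and equals $0$ if $\pm(\psi^\top x-t)>1$. Note that $|h|\le1$.

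For a finite convex function given by an expectation, the subgradients are the expectations of measurable subgradients of the integrand [Bertsekas (1973)]. The subgradients of $L$ at $(\psi,t)$ are therefore the vectors
$$
\big(2\psi-\lambda E(Xh),\ \lambda Eh\big), \tag{4}
$$
with $h$ a multiplier. We often use the inequality $|E(Xf)|^2\le Ef^2$.

**Lemma 1.** *The function $L$ has a minimizer with $|t^*|\le T:=1+2\sqrt\lambda$. The vector $\psi^*$ is unique, and $|\psi^*|\le\lambda/2$. If $(\xi,m)$ is a subgradient at $(\psi,t)$, then*
$$
|\psi-\psi^*|^2\le|\xi|^2/4+|m|\,|t-t^*|. \tag{5}
$$

*Proof.* Put $p_\pm=E\pi_\pm$. If $p_+=0$ or $p_-=0$, then $(0,1)$ or $(0,-1)$, respectively, is a minimizer. Otherwise $L$ is coercive and has a minimizer. At any minimizer, some multiplier satisfies
$$
2\psi^*=\lambda E(Xh),\qquad Eh=0. \tag{6}
$$
This gives $|\psi^*|\le\lambda/2$.

Suppose that $p_\pm>0$ and $t^*>1$. Comparison with $L(0,1)$ gives $|\psi^*|^2\le2\lambda p_+$. From $Eh=0$ and Chebyshev's inequality,
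$$
p_+\le2\Pr(\psi^{*\top}X\ge t^*-1)\le\frac{4\lambda p_+}{(t^*-1)^2}.
$$
Thus $t^*\le T$. The case $t^*<-1$ is symmetric.

Finally, $L-|\psi|^2$ is convex, so monotonicity of subgradients gives
$$
2|\psi-\psi^*|^2\le\xi^\top(\psi-\psi^*)+m(t-t^*).
$$
This implies (5) and the uniqueness of $\psi^*$. ∎

**Lemma 2.** *Let $|g|\le1$ and $0<\mu\le\lambda$, and take the link $\pi_\pm=\mu(1\pm g)/(2\lambda)$. Then $|\psi^*|\le\mu/2$ and*
$$
2\psi^*=\mu\{E[Xg(U)]-E(Xw)\},
$$
*where $|w|\le1$ and $E|w|\le|Eg(U)|+2\Pr(|\psi^{*\top}X|\ge1)$.*

*Proof.* The multiplier in (6) satisfies $|h|\le\mu/\lambda$, which gives the first claim. Put $w_\pm=(1\pm g)(1-\alpha_\pm)/2$ and $w=w_+-w_-$. Then $h=(\mu/\lambda)(g-w)$. So (6) gives the displayed formula and $Ew_+-Ew_-=Eg$.

If $t^*\ge0$, then $w_+$ vanishes unless $\psi^{*\top}X\ge1$. If $t^*\le0$, then $w_-$ vanishes unless $\psi^{*\top}X\le-1$. Thus $\min(Ew_+,Ew_-)\le\Pr(|\psi^{*\top}X|\ge1)$, and the bound on $E|w|$ follows. ∎

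### A.2. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Put $V=(Q\psi^*)^\top X$ and take $h$ from (6). For a fixed value of $U$, a strictly larger value of $V$ cannot give a larger value of $h$. Comparing two conditionally independent copies of $X$ shows that $\operatorname{cov}(V,h\mid U)\le0$. The function $\bar h=E(h\mid U)$ satisfies $|\bar h|\le1$ and $E\bar h=0$. Hence
$$
2|Q\psi^*|^2=\lambda E(Vh)\le\lambda E(V\bar h)\le\lambda|Q\psi^*|\,\gamma(\eta).
$$

For the lower bound, apply Lemma 2 to any $g$ with $|g|\le1$ and $Eg(U)=0$. Then $|E(Xw)|^2\le2|\psi^*|^2\le\mu^2$, so $2|Q\psi^*|\ge\mu\{|QE(Xg)|-\mu\}$. Taking the supremum over $g$ proves (a).

For (b), choose such a $g$ with $QE(Xg)\ne0$, and use $\pi_\pm=(1\pm\delta g)/2$ with $\delta\downarrow0$. We have $L(0,0)=\lambda$ and
$$
L(\psi,t)\ge|\psi|^2+\lambda-\lambda\delta\,\psi^\top E(Xg),
$$
so $|\psi^*|\le\lambda\delta$. Since $E|X|^2<\infty$, it follows that $\Pr(|\psi^{*\top}X|\ge1)=o(\delta^2)$. Lemma 2 with $\mu=\lambda$ now gives $2Q\psi^*=\lambda\delta\,QE(Xg)+o(\delta)$. This is nonzero for small $\delta$. ∎

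*Proof of Theorem 2.* Write $\tau_j,s_j$ for $\tau_j(X_j),s_j(X_j)$. They have means $1$ and $0$. Let $g$ be smooth with compact support, put $F(x)=g(\eta^\top x)$, and let $v$ be a unit vector with $Pv=0$. Then $v^\top\nabla F=0$, and $\nabla F=P\nabla F$ gives
$$
\partial_jF=(1-P_{jj})^{-1}\sum_{k\ne j}P_{jk}\,\partial_kF .
$$
Integrating by parts first in $x_j$ and then in $x_k$, we obtain
$$
E(v^\top X\,F)=\sum_jv_jE[(\tau_j-1)\partial_jF]=E(WF),
\qquad W=\sum_{j\ne k}\frac{v_jP_{jk}}{1-P_{jj}}(\tau_j-1)s_k .
$$
Terms of $W$ belonging to different unordered pairs $\{j,k\}$ are orthogonal. Since $\sum_{k\neq j}P_{jk}^2=P_{jj}(1-P_{jj})$,
$$
EW^2\le2J\sigma^2\sum_jv_j^2\frac{P_{jj}}{1-P_{jj}}\le\frac{2J\sigma^2\ell}{1-\ell}.
$$
By density, $E(v^\top X\,F)=E(WF)$ for every square-integrable $g(U)$. Hence $\gamma(\eta)^2\le2J\sigma^2\ell/(1-\ell)$, and Theorem 1 applies. ∎

### A.3. Averaging over rotations

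From here until Section A.6, assume $p\ge16$ and $d\le p/2$. Define
$$
\Delta_3=\sup_{c\in\mathcal C_d}|E[R\,\omega^{\otimes3}c(R)]|^2,\qquad D=\Delta_1+\Delta_2+\Delta_3+\Delta_4+1/p .
$$
For $k\ge1$ and any square-integrable $f(X)$,
$$
|E(R\,\omega^{\otimes k}f)|^2\le Ef^2 . \tag{7}
$$
Indeed, if $M(X)$ denotes a tensor $M$ contracted with $X$ in its first index, then $|R\langle M,\omega^{\otimes k}\rangle|\le|M(X)|$ and $E|M(X)|^2=|M|^2$. Duality gives (7). In particular, $E(R\tilde R\rho^2)\le1$, and so
$$
\Delta_3\le E(R\tilde R|\rho|^3)\le\Delta_4^{1/2}. \tag{8}
$$

Let $\theta=(u,v)\in\mathbb R^d\times\mathbb R^{p-d}$ be uniform on the unit sphere, and let $\|\cdot\|$ be the $L_2$ norm on the sphere. Take $\eta$ to be the first $d$ columns of a Haar orthogonal matrix $O$. Write $E_X$ for expectation with $O$ fixed.

We use the following standard facts [Atkinson and Han (2012), Chapter 2]. Let $G_k$ be the Gegenbauer polynomials for the sphere in $\mathbb R^p$, normalized by $G_k(1)=1$. Each $G_k(\omega^\top\tilde\omega)$ is a positive semidefinite kernel. If $f^{(k)}$ is the harmonic component of $f$ of degree $k$, the Funk–Hecke formula gives
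$$
E_O[f(O^\top\omega)g(O^\top\tilde\omega)]=\sum_{k\ge0}\langle f^{(k)},g^{(k)}\rangle G_k(\rho).
$$
Explicitly, $G_1=\rho$ and
$$
G_2=\frac{p\rho^2-1}{p-1},\qquad G_3=\frac{(p+2)\rho^3-3\rho}{p-1},\qquad
G_4=\frac{(p+2)(p+4)\rho^4-6(p+2)\rho^2+3}{p^2-1}.
$$
Laplace's formula states that $G_k(\rho)=E(\rho+i\zeta\sqrt{1-\rho^2})^k$, where $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^{p-1}$. It implies
$$
|G_k(\rho)|\le E(\rho^2+\zeta^2)^2\le2\rho^4+\frac{6}{p^2-1},\qquad k\ge4. \tag{9}
$$

Consider a possibly vector-valued function $\varphi(r\theta)=r\Phi_r(\theta)$ with $\|\Phi_r\|\le1$. Let $(e_{ki})_i$ be an orthonormal basis of the harmonics of degree $k$ with values in the same space, and put $c_{ki}(r)=\langle\Phi_r,e_{ki}\rangle$. Writing $\operatorname{var}$ for the sum of the variances of the coordinates, we get
$$
\operatorname{var}_O E_X\varphi(O^\top X)=\sum_{k\ge1}\sum_iE[R\tilde R\,c_{ki}(R)c_{ki}(\tilde R)G_k(\rho)]. \tag{10}
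$$
Every term is nonnegative. Summation and expectation can be exchanged because $\sum_{k,i}c_{ki}^2\le1$.

The next lemma shows that low harmonic components depend smoothly on the radius, however rough the link is.

**Lemma 3.** *Let $h:\mathbb R^d\to[-1,1]$ be measurable. The projection of $\theta\mapsto h(ru)$ onto the harmonics of degree at most four is $8\sqrt d$-Lipschitz in $\log r$, with respect to $\|\cdot\|$.*

*Proof.* The projection is invariant under orthogonal transformations of $v$. It therefore suffices to test against polynomials $q(u)$ of degree at most four with $\|q\|=1$.

The density of $u$ is proportional to $(1-|u|^2)_+^{(p-d-2)/2}$. Put $Z=|u|^2/(1-|u|^2)$. Changing variables to $e^su$ before differentiating gives
$$
\frac{\partial}{\partial s}E[h(e^su)q(u)]=-E\big[h(e^su)\{u^\top\nabla q+q\,(d-(p-d-2)Z)\}\big].
$$
Since $|u|^2\sim\operatorname{Beta}(d/2,(p-d)/2)$,
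$$
EZ=\frac d{p-d-2},\qquad E\{d-(p-d-2)Z\}^2=\frac{2d(p-2)}{p-d-4}\le8d .
$$
The squared spherical gradient of $q$ is at least $(1-|u|^2)|\nabla q|^2$. Its mean is at most $4(p+2)$, the Laplace eigenvalue of degree four. Thus
$$
E|u^\top\nabla q|\le\{4(p+2)EZ\}^{1/2}\le\sqrt{12d}.
$$
The derivative is at most $\sqrt{12d}+\sqrt{8d}\le8\sqrt d$ in absolute value. ∎

**Lemma 4.** *For every measurable $h:\mathbb R^d\to[-1,1]$,*
$$
E_\eta\big|E_X[Xh(U)]-\eta E[\bar Uh(\bar U)]\big|^2\le CD, \tag{11}
$$
$$
\{\operatorname{var}_\eta E_Xh(U)\}^{1/2}\le C(D/p)^{1/2}+\Pr(R<\sqrt p/2). \tag{12}
$$

*Proof.* We first show that (10) is at most $CD$ whenever $\Phi_r^{(k)}$ is $9\sqrt d$-Lipschitz in $\log r$ for $k=1,2,3$. By (9) and $E(R\tilde R)\le p$, the terms with $k\ge4$ sum to at most $2\Delta_4+C/p$.

For $k\le3$, let $m_k(c)$ be the expectation in the definition of $\Delta_k$. By the formulas for $G_k$, the terms of degree $k$ sum to at most $2\sum_i|m_k(c_{ki})|^2$. Regard functions of $r$ as functions of $s=\log r$, and put
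$$
(Kb)(s)=\int_0^\infty b(s-z/\sqrt d)\,e^{-z}dz .
$$
If $|b|\le1$, then $Kb/2\in\mathcal C_d$. So the linear map $b\mapsto m_k(Kb)$ has norm at most $2\Delta_k^{1/2}$ on $L_\infty$. Moreover, $c_{ki}=Kb_i$ for $b_i=c_{ki}+c_{ki}'/\sqrt d$, and $\sum_ib_i^2\le100$ almost everywhere.

The little Grothendieck theorem [Pisier (2012), Section 5] states that a bounded linear map $S$ from real $L_\infty$ to a Hilbert space satisfies
$$
\sum_i|Sb_i|^2\le\frac\pi2\|S\|_{\rm op}^2\Big\|\sum_ib_i^2\Big\|_\infty .
$$
Hence the terms of degree $k$ sum to at most $C\Delta_k$, as required.

For (11), take $\Phi_r(\theta)=\theta h(ru)$. Multiplication by $\theta$ preserves the $L_2$ norm, and the components of $\Phi_r$ of degree at most three depend only on those of $h(ru)$ of degree at most four. Lemma 3 therefore gives the Lipschitz bound. In this case $E_X\varphi(O^\top X)=O^\top E_X[Xh(U)]$. By symmetry its mean is $(E[\bar Uh(\bar U)],0)$, which proves (11).

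For (12), take $\Phi_r(\theta)=\min\{1,\sqrt p/(2r)\}h(ru)$. Lemma 3 again gives the Lipschitz bound. Now
$$
2p^{-1/2}\varphi(O^\top X)=\min(1,2R/\sqrt p)\,h(U),
$$
and this differs from $h(U)$ by at most $I(R<\sqrt p/2)$. ∎

**Lemma 5.** *We have $\Delta_1+\Delta_2\le Cd\,E(R/\sqrt p-1)^2$. Moreover,*
$$
\Pr(R<\sqrt p/2)\le2\Lambda/p,\qquad D\le C(1+\Lambda)d/p .
$$

*Proof.* For $c\in\mathcal C_d$, we have $|c(R)-c(\sqrt p)|\le4\sqrt d\,|R/\sqrt p-1|$. Since $X$ is standardized, we may replace $c(R)$ by $c(R)-c(\sqrt p)$ in $\Delta_1$, and by $c(R)-c(\sqrt p)R/\sqrt p$ in $\Delta_2$. Removing the trace of a matrix does not increase its norm, so (7) gives the first claim.

By (3), $\operatorname{var}(R^2)\le\Lambda p$. This gives the probability bound and $E(R/\sqrt p-1)^2\le\Lambda/p$.

It remains to bound $\Delta_3$ and $\Delta_4=|E(R\omega^{\otimes4})|^2$. Put $\chi=I(R\ge\sqrt p/2)$. By (7), inserting $\chi$ changes each of these tensor expectations by at most $(2\Lambda/p)^{1/2}$.

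Condition (3) implies $|E(XX^\top f)|^2\le2\Lambda Ef^2+2p(Ef)^2$. Apply this to $f=X_jc(R)\chi/R^2$ and sum over $j$:
$$
|E[R\omega^{\otimes3}c(R)\chi]|^2\le2\Lambda E(\chi R^{-2})+2pE(\chi R^{-4})\le(8\Lambda+32)/p .
$$
Condition (3) also gives $E(a^\top X)^4\le1+\Lambda$ for unit vectors $a$. Therefore
$$
|E(R\omega^{\otimes4}\chi)|^2\le E[\tilde R(\tilde\omega^\top X)^4\chi R^{-3}]\le8(1+\Lambda)/p .\qquad∎
$$

### A.4. Upper bounds in Theorems 3 and 4

Fix a link. For each $t$, let $a_t$ minimize the PSVM criterion for the predictor $\bar U$, with the intercept held at $t$. There is a multiplier $h_t$ on $\mathbb R^d$ such that $2a_t=\lambda E[\bar Uh_t(\bar U)]$. Neither $a_t$ nor $h_t$ depends on $\eta$.

For each $\eta$, the function $x\mapsto h_t(\eta^\top x)$ is a multiplier for the original problem at $(\eta a_t,t)$. By (4) and (5),
$$
|Q\psi^*|^2\le|\psi^*-\eta a_t|^2\le|\xi_t|^2/4+\lambda|E_Xh_t(U)|\,|t-t^*|, \tag{13}
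$$
where $\xi_t=2\eta a_t-\lambda E_X[Xh_t(U)]$. By (11), $E_\eta|\xi_t|^2\le C\lambda^2D$.

*Sufficiency in Theorem 3.* Take $N+1$ equally spaced points from $-T$ to $T$, and use (13) at the one nearest to $t^*$. Bounding its $|\xi_t|^2$ by the sum over all the points gives
$$
\mathcal B\le C\lambda^2(N+1)D+\lambda T/N .
$$
The assumption and (8) give $D\to0$. Let $p\to\infty$ and then $N\to\infty$. ∎

*Proof of Theorem 4(a).* Apply Lemma 1 to $\bar U$ to get a minimizer $(\bar a,\bar t)$ with $|\bar t|\le T$. By (6), we can choose $h_{\bar t}$ with $Eh_{\bar t}(\bar U)=0$. Then (12) and Lemma 5 give
$$
E_\eta|E_Xh_{\bar t}(U)|\le C(1+\Lambda)\sqrt d/p .
$$
Use (13) at $t=\bar t$, together with $|\bar t-t^*|\le2T$ and the bound on $D$ in Lemma 5. This proves the claim. In the excluded cases $p<16$ and $d>p/2$, it follows from $|\psi^*|,|\bar a|\le\lambda/2$. ∎

### A.5. Lower bounds in Theorems 3 and 4

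For $k=1,2$, let $L_k=\frac12\log B_k$, where
$$
B_k\sim\operatorname{Beta}(\alpha,\beta),\qquad\alpha=\frac{d+k-1}2,\quad\beta=\frac{p-d}2+1 .
$$
This is the distribution of $\log|u|$ when the distribution of $\theta$ is reweighted by $|v|^2|u_1|^{k-1}$.

Put $\kappa=\sum_{j\ge0}(\alpha+j)^{-2}\le6/d$. Then $\operatorname{var}(\log B_k)\le\kappa$. The product formula for the gamma function gives
$$
|EB_k^{iy}|^2\ge\Big|\frac{\Gamma(\alpha+iy)}{\Gamma(\alpha)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{y^2}{(\alpha+j)^2}\Big)^{-1}\ge e^{-\kappa y^2}.
$$
Hence $N_k=\sqrt d\,(L_k-EL_k)$ satisfies
$$
EN_k^2\le3/2,\qquad|Ee^{iyN_k}|\ge e^{-y^2}. \tag{14}
$$

*Necessity in Theorem 3.* Suppose that $\mathcal B\to0$, and define
$$
\mathcal M=\sup_{|g|\le1}E_\eta|Q\,E_X[Xg(U)]|^2 .
$$

*Step 1: $\mathcal M\to0$.* Given $g$, apply Lemma 2 to the functions $g_i=(g+1-2i/N)/2$, $i=0,\dots,N$. For each $\eta$, one of them has $|E_Xg_i(U)|\le1/N$. For that one, $|E_X(Xw)|^2\le1/N+\mu^2$. Since $E_X(Xg_i)=E_X(Xg)/2$, we obtain
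$$
\mathcal M\le32(N+1)\mathcal B/\mu^2+8/N+8\mu^2 .
$$
Let $p\to\infty$, then $N\to\infty$ and $\mu\to0$.

We now use (10) with $\Phi_r(\theta)=v\,g(ru)$. For any $\mathbb R^{p-d}$-valued harmonic $e$ of degree $k\ge1$ and norm one, it gives
$$
\mathcal M\ge E[R\tilde R\langle\Phi_R,e\rangle\langle\Phi_{\tilde R},e\rangle G_k(\rho)]. \tag{15}
$$
Note that $E(|v|^2\mid u_1)=(1-u_1^2)(p-d)/(p-1)$, where the last ratio lies in $[1/2,1]$. Also, the absolute moments of $\sqrt p\,u_1$ tend to those of a standard normal variable $Z_0$.

*Step 2: $\Delta_4\to0$.* Take $g(u)=\operatorname{sign}(u_1)$. Take $e$ proportional to $v\{u_1^3-3u_1/(p+4)\}$, which is a harmonic of degree four. The coefficient $\langle\Phi_r,e\rangle$ does not depend on $r$. It stays away from zero as $p\to\infty$, because $E|Z_0|^3\ne3E|Z_0|$. Since $G_4(\rho)\ge\rho^4-C\rho^2/p$ and $E(R\tilde R\rho^2)\le1$, inequality (15) gives $\Delta_4\le C(\mathcal M+1/p)$ for large $p$.

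*Step 3: $\Delta_1,\Delta_2\to0$.* Let $k\in\{1,2\}$ and $\delta>0$. Choose a probability density $f_\delta$ with $\int|z|f_\delta(z)dz\le\delta$ whose characteristic function is smooth and compactly supported.

Divide that characteristic function by the one of $N_k$. By (14), the quotient and its derivative have $L_2$ norms bounded in terms of $\delta$ alone. By Plancherel's theorem and the Cauchy–Schwarz inequality, the quotient is the Fourier transform of a real function $j$ with $\int|j|\le K_\delta$, where $K_\delta$ does not depend on $p$ or $d$.

For $c\in\mathcal C_d$, put
$$
b(s)=\int c\big(e^{s-EL_k+z/\sqrt d}\big)j(z)\,dz .
$$
Then $|b|\le K_\delta$, and
$$
c_\delta(r):=Eb(\log r+L_k)=\int c(re^{z/\sqrt d})f_\delta(z)\,dz
$$
is uniformly within $\delta$ of $c(r)$.

In (15), take $g(u)=\operatorname{sign}(u_1)^{k-1}b(\log|u|)/K_\delta$, and take $e$ proportional to $vu_1^{k-1}$. Then
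$$
\langle\Phi_r,e\rangle=\frac{E(|v|^2|u_1|^{k-1})}{\|vu_1^{k-1}\|}\,\frac{c_\delta(r)}{K_\delta}.
$$
The first factor stays away from zero, by the remarks after (15). Thus $|m_k(c_\delta)|\le CK_\delta\mathcal M^{1/2}$, with $m_k$ as in Lemma 4. By (7),
$$
\Delta_k^{1/2}\le\delta+CK_\delta\mathcal M^{1/2}.
$$
Let $p\to\infty$ and then $\delta\to0$. This completes the proof of Theorem 3. Corollary 1 follows from it and Lemma 5. ∎

*Proof of Theorem 4(b).* Each $X_j$ takes the values $2$ and $-1/2$, so $X_j^2=1+\frac32X_j$. With $S=p^{-1/2}\sum_jX_j$, we have $R^2=p+\frac32\sqrt p\,S$. Put $r_\pm^2=p\pm\frac32\sqrt p$, and note that $\log(r_+/r_-)\ge p^{-1/2}$.

By (14), $L_1$ lies in an interval of length $5/\sqrt d$ with probability at least $3/4$. So some interval of length $p^{-1/2}$ has probability at least $\frac18\sqrt{d/p}$. We can therefore choose $y$ such that the nondecreasing function $b(r)=\Pr(\log r+L_1>y)$ satisfies
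$$
b(r_+)-b(r_-)\ge\tfrac18\sqrt{d/p}.
$$
Define
$$
g(u)=I(\log|u|>y)-\Pr(\log|\bar U|>y),\qquad z=E_X[Xg(U)],\qquad m=E_Xg(U).
$$
By rotational symmetry and $EX=0$, we have $E_\eta(Qz)=(1-d/p)E[Xb(R)]$. Since $b(R)$ is a nondecreasing function of $S$,
$$
|E_\eta(Qz)|\ge\tfrac12\operatorname{cov}\{S,b(R)\}\ge\Pr(S\ge1)\Pr(S\le-1)\{b(r_+)-b(r_-)\}.
$$
By the central limit theorem, the two probabilities stay away from zero. Also, $Eg(\bar U)=0$ and $E[\bar Ug(\bar U)]=0$. Together with Lemmas 4 and 5, these facts give, for $p\ge p_0$,
$$
E_\eta|Qz|^2\ge c_0\,d/p,\qquad E_\eta|z|^2\le Cd/p,\qquad E_\eta m^2\le Cd/p^2. \tag{16}
$$

Now use the link of Lemma 2, so that $2\psi^*=\mu(z-z')$ with $z'=E_X(Xw)$. Unit projections of $X$ have bounded fourth moments. Hölder's and Markov's inequalities therefore give
$$
|z'|\le C(|m|+|\psi^*|^4)^{3/4}\le C|m|^{3/4}+C\mu^3(|z|+|z'|).
$$
The last step uses both $|\psi^*|\le\mu/2$ and $|\psi^*|\le\mu(|z|+|z'|)/2$. For small $\mu$, the term in $|z'|$ can be moved to the left. Then (16) yields
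$$
E_\eta|z'|^2\le C(p^{-1/2}+\mu^6)\,d/p .
$$
Take $\mu=\min(\lambda,\mu_0)$ with $\mu_0$ a small absolute constant, and increase $p_0$ if necessary. Then $E_\eta|z'|^2\le\frac14E_\eta|Qz|^2$, and so $E_\eta|Q\psi^*|^2\ge\mu^2c_0d/(16p)$. ∎

### A.6. Proof of Theorem 5

Condition on $\eta$; the stochastic bounds below are uniform in $\eta$. Write $E_n$ for the sample mean and $\hat\Sigma$ for the sample variance.

Oliveira (2016) shows that, if $E(a^\top X)^4\le1+\Lambda$ for all unit vectors $a$, then with probability at least $1-\delta$ the smallest eigenvalue of $E_n(XX^\top)$ is at least
$$
1-C\{(1+\Lambda)(p+\log(2/\delta))/n\}^{1/2}.
$$
Since $|\bar X|^2=O_P(p/n)$, we have $\hat\Sigma\succeq I_p/2$ with probability tending to one. We work on this event.

Absorb $\psi^\top\bar X$ into the intercept. Lemma 1, applied to the standardized empirical distribution, gives a minimizer with $|\hat\psi|\le\lambda$ and $|\hat t|\le T+\lambda|\bar X|$.

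Take $\alpha_\pm$ from (6), and put $H=\alpha_+I(\tilde Y=1)-\alpha_-I(\tilde Y=-1)$. Then $E(H\mid X)=h$. At $(\psi^*,t^*)$ the sample criterion has the subgradient $(\xi,\lambda E_nH)$, where
$$
\xi=2(\hat\Sigma-I_p)\psi^*-\lambda(E_n-E)(XH).
$$
We have $|H|\le1$, $EH=0$ and $E[|X|^2(\psi^{*\top}X)^2]\le(1+\Lambda)p|\psi^*|^2$. Hence $|\xi|^2=O_P(p/n)$ and $E_nH=O_P(n^{-1/2})$. Monotonicity of subgradients gives
$$
|\hat\psi-\psi^*|^2\le|\xi|\,|\hat\psi-\psi^*|+\lambda|E_nH|\,|\hat t-t^*| .
$$
Therefore $|\hat\psi-\psi^*|^2=O_P(p/n+n^{-1/2})$. Since $2n^{-1/2}\le p/n+d/p$, Theorem 4(a) completes the proof. ∎

## References

Ai, A., Lapanowski, A., Plan, Y. and Vershynin, R. (2014). One-bit compressed sensing with non-Gaussian measurements. *Linear Algebra Appl.* **441** 222–239.

Artemiou, A., Dong, Y. and Shin, S. J. (2021). Real-time sufficient dimension reduction through principal least squares support vector machines. *Pattern Recognition* **112** 107768.

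Atkinson, K. and Han, W. (2012). *Spherical Harmonics and Approximations on the Unit Sphere: An Introduction.* Springer.

Bertsekas, D. P. (1973). Stochastic optimization problems with nondifferentiable cost functionals. *J. Optim. Theory Appl.* **12** 218–231.

Bobkov, S. G., Chistyakov, G. P. and Götze, F. (2020). Normal approximation for weighted sums under a second-order correlation condition. *Ann. Probab.* **48** 1202–1219.

Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* **12** 793–815.

Duan, N. and Li, K.-C. (1991). A bias bound for least squares linear regression. *Statist. Sinica* **1** 127–136.

Eaton, M. L. (1986). A characterization of spherical distributions. *J. Multivariate Anal.* **20** 272–276.

Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. *Ann. Statist.* **49** 1029–1054.

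Goldstein, L. and Wei, X. (2019). Non-Gaussian observations in nonlinear compressed sensing via Stein discrepancies. *Inf. Inference* **8** 125–159.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* **21** 867–889.

Johnson, O. and Barron, A. (2004). Fisher information inequalities and the central limit theorem. *Probab. Theory Related Fields* **129** 391–409.

Leeb, H. (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. *Ann. Statist.* **41** 464–483.

Letwin, B. (2026). The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.

Li, B., Artemiou, A. and Li, L. (2011). Principal support vector machines for linear and nonlinear sufficient dimension reduction. *Ann. Statist.* **39** 3182–3210.

Li, B. and Dong, Y. (2009). Dimension reduction for nonelliptically distributed predictors. *Ann. Statist.* **37** 1272–1298.

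Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. *Ann. Statist.* **17** 1009–1052.

Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. *J. Amer. Statist. Assoc.* **107** 168–179.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* **166** 1175–1194.

Pisier, G. (2012). Grothendieck's theorem, past and present. *Bull. Amer. Math. Soc.* **49** 237–323.

Shin, S. J., Wu, Y., Zhang, H. H. and Liu, Y. (2017). Principal weighted support vector machines for sufficient dimension reduction in binary classification. *Biometrika* **104** 67–81.

Steinberger, L. and Leeb, H. (2018). On conditional moments of high-dimensional random vectors given lower-dimensional projections. *Bernoulli* **24** 565–591.

Xia, Y. (2007). A constructive approach to the estimation of dimension reduction directions. *Ann. Statist.* **35** 2654–2690.
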